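# TWO-ION DUSTY PLASMA WAVES AND NONLINEAR LANDAU DAMPING

Claude

*Autonomous unpublished manuscript*

Dust-acoustic waves in an electron-free plasma with two ion temperatures are analysed without neglecting ion trapping. For collision rates of the order of the bounce frequency, a Korteweg–de Vries equation with a nonlinear, nonlocal damping term is derived and justified with an error estimate. The usual linear Landau term is its small-amplitude limit and is shown to fail at finite amplitude.

## 1. Introduction.

Dust grains in planetary rings and in laboratory discharges can collect nearly all the free electrons. The plasma then consists of heavy negative grains and positive ions, and its low-frequency mode is the dust-acoustic wave. This wave is much slower than the thermal ions, so it resonates with the slowest of them and is Landau damped. The same ions are the first to be trapped in its troughs.

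Atamaniuk and Żuchowski [1] described this wave by a Korteweg–de Vries (KdV) equation with a linear damping term, which leaves trapping out. We keep their fluid description of the dust, their kinetic description of both ion species and their scaling, and we add weak ion collisions. We then obtain the damping term for an arbitrary periodic profile and an arbitrary ratio of bounce frequency to collision rate. We also prove that solutions of the full system follow the resulting equation. The proof covers analytic data on a fixed interval of the slow time.

## 2. Landau damping of acoustic waves.

Let $p_j$ and $\theta_j$, $j=c,h$, be the density fractions and temperatures of the cold and hot ions, with $p_c+p_h=1$ and $\theta_c=1$. Put

$$(2.1)\qquad c=\Big(\sum_j\frac{p_j}{\theta_j}\Big)^{-1/2},\qquad D=3-c^4\sum_j\frac{p_j}{\theta_j^2},\qquad b_j=\frac{c^4p_j}{\sqrt{8\pi}\,\theta_j^{3/2}} .$$

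Here $c$ is the dust-acoustic speed. Written for the potential, the equation of [1] is

$$(2.2)\qquad \Phi_\tau+\frac{D}{2c}\Phi\Phi_\xi+\frac{\beta c^3}{2}\Phi_{\xi\xi\xi}=-\pi\alpha b\,|\partial_\xi|\Phi .$$

The multiplier $\pi|\partial_\xi|$ is the principal value integral of [1], and $\alpha,\beta$ measure ion inertia and dispersion. Linear theory gives $b=b_c+b_h$. (The coefficient printed in [1] lacks a factor $(2\pi)^{-1/2}$.)

Equation (2.2) goes back to Ott and Sudan [2]. It has been extended to Gardner and higher modified equations [3, 4], always formally and with the same linear term. Karpman et al. [5] and Meiss and Morrison [6] argued that particle orbits change the damping of a soliton already at small amplitude. For a single sinusoidal wave, the competition of trapping with collisions was studied by Zakharov and Karpman [7], and later in [8, 9]. The layer equation (3.5) below is, for a sinusoidal potential, the kind of equation used in those works. Its analogue for shear flows is the nonlinear critical layer [10].

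The rigorous KdV limits [11–13] treat the light species as Boltzmann distributed and contain no Landau term. The Boltzmann law itself is derived in [14]. We know of no earlier derivation, formal or rigorous, of a long-wave equation for these plasmas whose damping term contains both trapping and collisions.

## 3. Dust-ion plasmas with trapped ions.

We use the dimensionless variables of [1], with $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. The dust density $n$, the dust velocity $u$, the ion distributions $f_j$ and the sign-reversed potential $\phi$ satisfy

$$(3.1)\qquad n_t+(nu)_x=0,\qquad u_t+uu_x=-\phi_x,\qquad \mu\phi_{xx}=\sum_j\int f_j\,dv-n,$$

$$(3.2)\qquad \delta\,\partial_tf_j+v\,\partial_xf_j+\phi_x\partial_vf_j=\nu_j\Big(M_j\int f_j\,dv-f_j\Big)+\nu_j'\,\partial_v\Big(\partial_vf_j+\frac{v}{\theta_j}f_j\Big).$$

Here $M_j=(2\pi\theta_j)^{-1/2}e^{-v^2/2\theta_j}$, $\delta=(Z_dm_i/m_d)^{1/2}$, and $\mu$ is the squared ratio of the Debye length to the wave scale. The two collision terms model charge exchange and small-angle scattering. Without them this is the system of [1].

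For a wave of amplitude $\varepsilon$ we take

$$(3.3)\qquad \delta=\alpha\varepsilon,\quad \mu=\beta\varepsilon,\quad \nu_j=\gamma_j\varepsilon^{1/2},\quad \nu_j'=\kappa_j\varepsilon^{3/2},$$

where $\alpha,\beta,\gamma_j,\kappa_j$ are arbitrary positive constants, and we set

$$(3.4)\qquad \xi=x-ct,\qquad \tau=\varepsilon t,\qquad w=\varepsilon^{-1/2}v .$$

Trapped ions have $v\sim\varepsilon^{1/2}$ and bounce frequency of order $\varepsilon^{1/2}$. Both collision terms act on them at this same rate.

For a real profile $\Phi(\xi)$, let $G_j(\xi,w)$ solve the layer equation

$$(3.5)\qquad wG_\xi+\Phi_\xi G_w+\gamma_jG-\kappa_jG_{ww}=\Phi_\xi,$$

and put

$$(3.6)\qquad \mathcal L_j[\Phi]=\lim_{s\downarrow0}\int G_j\,e^{-sw^2}dw .$$

Both are well defined by Section 4. The wave equation is

$$(3.7)\qquad \Phi_\tau+\frac{D}{2c}\Phi\Phi_\xi+\frac{\beta c^3}{2}\Phi_{\xi\xi\xi}=\alpha\sum_jb_j\,\partial_\xi\mathcal L_j[\Phi].$$

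Trapping enters through the term $\Phi_\xi G_w$. If it is dropped, (3.7) becomes (2.2).

We write $\langle g\rangle$ for the mean over $\mathbb T$ and $\bar g=\int gM_j\,dv$. For $g=\sum_kg_ke^{ikx}$ we put $|g|_\rho=\sum_ke^{\rho|k|}|g_k|$, where $|g_k|$ is the norm in $L^2(M_jdv)$ if $g$ depends on $v$. Let $g_j=f_j/(p_jM_j)$. The first-order relations of [1] are measured by

$$\mathcal N_\rho(\Phi)=\Big|n-1-\frac{\varepsilon\Phi}{c^2}\Big|_\rho+\Big|u-\frac{\varepsilon\Phi}{c}\Big|_\rho+\sum_j\Big|g_j-1-\frac{\varepsilon\Phi}{\theta_j}\Big|_\rho .$$

**Theorem 1.** *Let $\Phi^0$ be real analytic with zero mean, of any size. Suppose that at $t=0$ we have $\langle n\rangle=\langle\bar g_j\rangle=1$ and, for some $\rho>0$,*

$$(3.8)\qquad \mathcal N_\rho(\Phi^0)+\varepsilon^{1/2}|\phi_x-\varepsilon\Phi^0_x|_\rho=o(\varepsilon^{3/2}).$$

*Then there are $T,\rho',C>0$, independent of $\varepsilon$, with the following properties. Equation (3.7) has an analytic solution on $[0,T]$ with $\Phi(0)=\Phi^0$. For small $\varepsilon$, the system (3.1)–(3.3) has a unique solution, analytic in $x$, on $[0,T/\varepsilon]$. With $\Phi$ and $G_j$ evaluated at (3.4),*

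$$(3.9)\qquad \sup_{0\le t\le T/\varepsilon}\mathcal N_{\rho'}(\Phi)\le C\varepsilon^{3/2},$$

$$(3.10)\qquad \int_0^T\Big(\varepsilon\,|\phi_x-\varepsilon\Phi_\xi|_{\rho'}^2+\sum_j\Big|g_j-\bar g_j-\frac{\alpha c}{\theta_j}\varepsilon^{3/2}G_j\Big|_{\rho'}^2\Big)d\tau\le C\varepsilon^4 .$$

The term $\varepsilon^{3/2}G_j$ has norm of order $\varepsilon^{7/4}$, so (3.10) also identifies the distribution of the resonant ions. The layer need not be present initially. For example, (3.8) holds for $\phi=\varepsilon\Phi^0$, $u=\varepsilon\Phi^0/c$, Boltzmann ions $g_j=e^{\phi/\theta_j}/\langle e^{\phi/\theta_j}\rangle$, and $n$ given by the Poisson equation.

The proof occupies Sections 4–6. The index $j$ is omitted when one species is considered.

## 4. The resonant layer.

Put $\mathcal A=w\partial_\xi+\Phi_\xi\partial_w$, $\mathcal C=\gamma-\kappa\partial_w^2$ and $T_\Phi=\mathcal A+\mathcal C$. Let $\mathcal H=L^2(\mathbb T;H^1(\mathbb R))$, with norm $\|G\|_{\mathcal C}^2=\langle\int(\gamma|G|^2+\kappa|G_w|^2)dw\rangle$. If $d\in\mathcal H$ is real and $\mathcal Ad\in\mathcal H'$, then

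$$(4.1)\qquad (\mathcal Ad,d)=0 .$$

To see this, test with a truncated Fourier series of $d$ multiplied by a cutoff in $w$. The term $w\partial_\xi$ contributes zero, and the other term tends to $\langle\int\Phi_\xi d_wd\,dw\rangle=0$.

Let $\hat G_k(\zeta)=\int G_ke^{-i\zeta w}dw$. Let $\mathcal F_\rho$ be the space with norm $\|F\|_{\mathcal F}=\sum_ke^{\rho|k|}[\hat F_k]$. Here $[\hat F_k]$ is the total variation of the measure $\hat F_k$ for $k\ne0$, and the $L^2$ norm for $k=0$. A function $S(\xi)$ with zero mean has $\hat S_k=2\pi S_k\delta_0$ and $\|S\|_{\mathcal F}=2\pi|S|_\rho$.

**Lemma 1.** *Let $0\le\rho\le\rho_0$ and let $\Phi$ be real with $|\Phi_\xi|_\rho\le R_0$. For $S\in\mathcal F_\rho$, the equation $T_\Phi G=S$ has a unique solution in $\mathcal H$, and*

$$(4.2)\qquad \sum_ke^{\rho|k|}\big(|k|\,\|\hat G_k\|_\infty+\|G_k\|_{H^1}+\|\zeta\hat G_k\|_1\big)\le C\|S\|_{\mathcal F},$$

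*with $C=C(\gamma,\kappa,\rho_0,R_0)$. The solution depends real analytically on $\Phi$. If $S=S(\xi)$ has zero mean, then $\hat G_0(0\pm)=0$ and*

$$(4.3)\qquad \sum_ke^{\rho|k|}\Big(\|G_k\|_{H^2}+\|\hat G_k\|_\infty+\sup_{\pm\zeta>0}\frac{|\hat G_k(\zeta)-\hat G_k(0\pm)|}{|\zeta|+|\zeta|^3}\Big)\le C|S|_\rho .$$

*Proof.* Uniqueness follows from (4.1). With $\sigma=\gamma+\kappa\zeta^2$, the equation $T_0G=F$ reads

$$(4.4)\qquad -k\,\partial_\zeta\hat G_k+\sigma\hat G_k=\hat F_k .$$

For $k>0$ its solution is

$$\hat G_k(\zeta)=\frac1k\int_{\zeta'>\zeta}\exp\Big(-\frac1k\int_\zeta^{\zeta'}\sigma\Big)\hat F_k(d\zeta'),$$

and the case $k<0$ is symmetric. Hence, for $k\ne0$,

$$|k|\,\|\hat G_k\|_\infty\le[\hat F_k],\qquad \|\sigma\hat G_k\|_1\le[\hat F_k],\qquad |k|^{1/2}\|\sigma^{1/2}\hat G_k\|_2\le[\hat F_k].$$

Also $\hat G_0=\hat F_0/\sigma$. Put $N_k=\|\zeta\hat G_k\|_1+\|\zeta\hat G_k\|_2$. Splitting the $L^1$ norm at $|\zeta|=|k|^{1/3}$, or at $|\zeta|=R\ge1$, gives

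$$(4.5)\qquad N_k\le C(1+|k|)^{-1/3}[\hat F_k],\qquad N_k\le CR^{1/2}\|\zeta\hat G_k\|_2+CR^{-1/2}[\hat F_k].$$

Moreover $\|aG_w\|_{\mathcal F}\le|a|_\rho\sum_ke^{\rho|k|}N_k$ for every $a=a(\xi)$.

We seek $G=T_0^{-1}F$ with $(1+\Phi_\xi\partial_wT_0^{-1})F=S$. Multiply (4.4) by the conjugate of $\hat G_k^{\rm m}$, the mean of the one-sided limits of $\hat G_k$. Take real parts, integrate and sum over $k$. The term $\Phi_\xi G_w$ drops out, so

$$(4.6)\qquad \|G\|_{\mathcal C}^2=\frac1{2\pi}\operatorname{Re}\sum_k\int(\hat G_k^{\rm m})^*\,\hat S_k(d\zeta)\le C\|S\|_{\mathcal F}\|F\|_{\mathcal F}.$$

Use the first bound in (4.5) for $|k|>k_0$ and the second for $|k|\le k_0$. This gives

$$\|F\|_{\mathcal F}\le\|S\|_{\mathcal F}+CR_0(k_0^{-1/3}+R^{-1/2})\|F\|_{\mathcal F}+C_{k_0,R}\|S\|_{\mathcal F}^{1/2}\|F\|_{\mathcal F}^{1/2}.$$

Taking $k_0$ and $R$ large yields $\|F\|_{\mathcal F}\le C\|S\|_{\mathcal F}$. The same bound holds for $s\Phi$, $0\le s\le1$, so the method of continuity gives invertibility and (4.2). The inverted operator is affine in $\Phi$, which gives analyticity.

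Now let $S=S(\xi)$. Then $\hat G_0=-i\zeta\sigma^{-1}\widehat{(\Phi_\xi G)}_0$. The right side involves only modes $\hat G_l$ with $l\ne0$, which are bounded by (4.2). This proves the assertions for $k=0$. For $k\neq0$ and $\zeta\ne0$, (4.4) gives $|\partial_\zeta\hat G_k|\le\sigma|\hat G_k|+|\zeta||\widehat{(\Phi_\xi G)}_k|$, which bounds the last term of (4.3). Finally, multiply (4.4) by $\min(\zeta^2,R^2)\hat G_k^*$, which annihilates $\delta_0$, and let $R\to\infty$. We obtain

$$\|\zeta^2\hat G_k\|_2^2\le C|k|\,\|\hat G_k\|_2\|\zeta\hat G_k\|_2+C\|(\Phi_\xi G_w)_k\|_2^2,$$

and (4.3) follows. ∎

By Parseval's formula and (4.3), the limit (3.6) exists, has zero mean and has Fourier coefficients $\hat G_k^{\rm m}(0)$. Moreover

$$(4.7)\qquad \Big|\int G\,e^{-sw^2}dw-\mathcal L[\Phi]\Big|_\rho\le Cs^{1/2},\qquad 0<s\le1 .$$

For two profiles $\Phi,\Phi'$ we have $T_\Phi(G-G')=(\Phi-\Phi')_\xi(1-G'_w)$. Hence (4.2) gives, on bounded sets,

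$$(4.8)\qquad |\partial_\xi(\mathcal L[\Phi]-\mathcal L[\Phi'])|_\rho\le C|(\Phi-\Phi')_\xi|_\rho .$$

Solving (4.4) with the source $\Phi_\xi$ shows that

$$(4.9)\qquad \partial_\xi\mathcal L[\Phi]=-\pi|\partial_\xi|\Phi+O(|\Phi_\xi|_\rho^2).$$

To solve (3.7) we use Nishida's theorem [15]. It gives a unique local solution of $\Phi_\tau=\mathfrak F(\tau,\Phi)$ in a scale of Banach spaces, provided $\mathfrak F$ is continuous and, on a ball about the datum, is bounded and Lipschitz from level $\rho$ to level $\rho''<\rho$ with constant $C/(\rho-\rho'')$. Take the norms $|\Phi_\xi|_\rho$ on functions with zero mean. Remove the third derivative by conjugating with its group, which is isometric. The hypotheses then follow from (4.8).

This yields $\Phi$ on an interval $[0,T_0]$. Differentiating the equation and using the analytic dependence in Lemma 1, we find that $\Phi$ and $G$ are $C^2$ in $\tau$ at a smaller radius. The same argument solves (2.2).

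## 5. Expansion in the small parameter.

Fix a sufficiently small radius $\rho_1\le\rho$. The symbol $O(\varepsilon^a)$ will denote a function which, with any fixed number of $x$-derivatives, has norm $|\cdot|_{\rho_1}\le C\varepsilon^a$ for $\tau\le T_0$. We put

$$\phi^a=\varepsilon\Phi,\qquad f_j^a=p_jM_j\,\omega_j(1+h_j),\qquad \omega_j=\frac{e^{\phi^a/\theta_j}}{\langle e^{\phi^a/\theta_j}(1+\bar h_j)\rangle}.$$

The residual of (3.2), divided by $pM\omega$, is

$$R[h]=\delta h_t+vh_x+\phi_x^ah_v-Qh+\delta\frac{\omega_t}{\omega}(1+h),$$

where $Qh=\gamma\varepsilon^{1/2}(\bar h-h)+\kappa\varepsilon^{3/2}(h_{vv}-vh_v/\theta)$. Let $G^1=T_\Phi^{-1}\mathcal L[\Phi]$ and

$$h^0=\frac{\alpha c}{\theta}\,\varepsilon^{3/2}\big(G+\varepsilon^{1/2}\gamma M(0)G^1\big)(\xi,w,\tau).$$

By Lemma 1, $h^0$ and its first two $\tau$-derivatives are $O(\varepsilon^{7/4})$, and $vh^0_v=O(\varepsilon^{5/4})$. By (4.3) and (4.7),

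$$(5.1)\qquad \bar h^0=\frac{\alpha c}{\theta}\,\varepsilon^2M(0)\mathcal L[\Phi]+O(\varepsilon^{5/2}).$$

We also have $\delta\omega_t/\omega=-(\alpha c/\theta)\varepsilon^2\Phi_\xi+O(\varepsilon^3)$ and

$$\big(v\partial_x+\phi^a_x\partial_v+\gamma\varepsilon^{1/2}-\kappa\varepsilon^{3/2}\partial_v^2\big)h^0=\frac{\alpha c}{\theta}\varepsilon^2\big(\Phi_\xi+\varepsilon^{1/2}\gamma M(0)\mathcal L[\Phi]\big).$$

Therefore $R[h^0]=\delta h^0_t+\kappa\varepsilon^{3/2}vh^0_v/\theta+O(\varepsilon^3)=O(\varepsilon^{11/4})$.

We next make the ion continuity equation exact. The function

$$\omega\overline{R[h^0]}=\delta\,\partial_t\big(\omega(1+\bar h^0)\big)+\partial_x\big(\omega\,\overline{vh^0}\big)$$

has zero mean, by the normalization of $\omega$. Define $X(x,t)$ by $\theta(\omega X)_x=-\omega\overline{R[h^0]}$ and $\langle\omega X\rangle=0$. Then $X=O(\varepsilon^{11/4})$ and $X_\tau=O(\varepsilon^{7/4})$. The choice $h=h^0+vX$ leaves $\bar h$ and $\omega$ unchanged and gives

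$$(5.2)\qquad R[h]=O(\varepsilon^{11/4}),\qquad \overline{R[h]}=0 .$$

Put $e=M^{1/2}$. By (4.3), with the norm of $L^2(dv)$ in the velocity,

$$(5.3)\qquad (1-\varepsilon\partial_v^2)(eh)=O(\varepsilon^{7/4}),\qquad veh=O(\varepsilon^{7/4}).$$

We define $n^a$ from $f_j^a$ and $\phi^a$ by the Poisson equation. Then $\langle n^a\rangle=1$, and (5.1) gives

$$n^a=1+\frac{\varepsilon\Phi}{c^2}+\varepsilon^2n_2+O(\varepsilon^{5/2}),$$

$$n_2=\sum_j\frac{p_j}{2\theta_j^2}\big(\Phi^2-\langle\Phi^2\rangle\big)-\beta\Phi_{\xi\xi}+\frac{2\alpha}{c^3}\sum_jb_j\mathcal L_j[\Phi].$$

The $\tau$-derivative of the remainder is $O(\varepsilon^{7/4})$. Let $u^a=\varepsilon\Phi/c+\varepsilon^2u_2$, where $\langle u_2\rangle=0$ and $\partial_\xi u_2=c^{-2}\Phi_\tau+c^{-3}\Phi\Phi_\xi$. The momentum equation then holds through order $\varepsilon^2$. The continuity equation holds at order $\varepsilon$, and at order $\varepsilon^2$ it reads

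$$-c\,\partial_\xi n_2+c^{-2}\Phi_\tau+\partial_\xi u_2+2c^{-3}\Phi\Phi_\xi=0 .$$

Multiplied by $c^2/2$, this is (3.7). Hence

$$(5.4)\qquad n^a_t+(n^au^a)_x=\partial_xR_1,\qquad u^a_t+u^au^a_x+\phi^a_x=\partial_xR_2,\qquad R_1,R_2=O(\varepsilon^{5/2}).$$

## 6. Estimate of the remainder.

**Equations.** Put $\tilde n=n-n^a$, $\tilde u=u-u^a$, $\psi=\phi-\phi^a$ and $g_j=\omega_j(1+h_j+q_j)$. Let

$$A=\sum_jp_j\omega_j/\theta_j=c^{-2}+O(\varepsilon),\qquad L=c^{-2}-\mu\partial_x^2 .$$

We separate the Boltzmann response by writing

$$(A-\mu\partial_x^2)\psi_0=\tilde n,\qquad \psi=\psi_0+\psi_1,\qquad q_j=\psi_0/\theta_j+r_j,\qquad J_j=\overline{vr_j}.$$

The free constant in $\phi$ is fixed by $\langle\psi_1\rangle=0$. Subtraction gives

$$(6.1)\qquad \tilde n_t+\tilde u_x=-\partial_xP_1,\qquad \tilde u_t+\psi_x=-\partial_xP_2,$$

$$(6.2)\qquad \delta r_t+vr_x+\phi^a_xr_v-\frac v\theta\psi_{1x}-Qr=-\frac\delta\theta\psi_{0t}+F,$$

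$$(6.3)\qquad \mu\psi_{1xx}=\sum_jp_j\omega_j\bar r_j,\qquad \delta\,\partial_t(\tilde n+\mu\psi_{xx})+\partial_x\sum_jp_j\omega_jJ_j=0 .$$

The last equation uses $\overline{R[h]}=0$. The sources are

$$P_1=(n^a-1)\tilde u+u^a\tilde n+\tilde n\tilde u+R_1,\qquad P_2=u^a\tilde u+\tfrac12\tilde u^2+R_2,$$

$$F=-\psi_x\Big(\partial_v-\frac v\theta\Big)(h+q)-\delta\frac{\omega_t}\omega q-R[h].$$

**Norms.** Let $\Lambda=1+|\partial_x|$, and let $W$ be the multiplier

$$W(k)=e^{\lambda(1+|k|)}(1+\lambda_0|k|)^2,\qquad \lambda=\lambda_0-K\varepsilon t\ge\lambda_0/2,$$

where $6\lambda_0\le\rho_1$. For real families $y=(y_j)$ put

$$(y,y')_0=\sum_jp_j\langle\overline{y_jy_j'}\rangle,\qquad (y,y')=(Wy,Wy')_0,\qquad \|y\|_*=\|\Lambda^{1/2}y\|.$$

The norms $\|\cdot\|_0$ and $\|\cdot\|$ are those of the two scalar products. Constants $C$, $a>0$ and those implicit in $\lesssim$ do not depend on $\varepsilon$, $\lambda_0$, $K$ or the number $\eta$ below. Constants $C_*$ may depend on $\lambda_0$.

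The weight is even and submultiplicative, so $|W(k)-W(l)|\le(W(k-l)-1)W(l)$. Thus, for a function $\varphi(x)=O(1)$,

$$(6.4)\qquad \|[W,\varphi]y\|_0\lesssim\lambda_0\|y\| .$$

Multiplication by $\varphi$ is bounded in the norms $\|\Lambda^sL^{s'}\cdot\|$, $|s|,|s'|\le\frac12$. If one factor does not depend on $v$, then $\|yy'\|\le C_*\|y\|\|y'\|$.

Let $B=\varepsilon^{1/2}\partial_v(1-\varepsilon\partial_v^2)^{-1}$ and $z=eWr$. We define

$$E=\|L^{-1/2}\tilde n\|^2+\|\tilde u\|^2+(\theta\omega Wr,Wr)_0+\mu\|\psi_{1x}\|^2,$$

$$Y^2=\|L^{-1/2}\tilde n\|_*^2+\|\tilde u\|_*^2,\qquad Y_1=\varepsilon Y+\varepsilon^{5/2},$$

$$\mathcal D_0=\varepsilon^{1/2}\|r-\bar r\|^2+\varepsilon^{3/2}\|r_v\|^2,\qquad \mathcal D_1=\varepsilon^{1/2}\big(\|\bar r\|^2+\mu\|\psi_{1x}\|^2\big),$$

$$\mathcal D_2=\varepsilon^{1/2}\|\Lambda^{1/2}Bz\|_{L^2}^2,\qquad \mathcal D=\mathcal D_0+\mathcal D_1+\mathcal D_2 .$$

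Here $L^2$ refers to $dx\,dv/2\pi$, summed over $j$ with weights $p_j$. By (3.8) and Section 5, $E(0)=o(\varepsilon^3)$. We work on an interval where

$$(6.5)\qquad E\le\eta^2\varepsilon^3,\qquad C_*\eta\le1 .$$

The weight $(1+|k|)^{5/2}(c^{-2}+\mu k^2)^{-1/2}$ is increasing and doubling in $|k|$. Its value at $k$ is therefore at most a constant times the sum of its values at $l$ and $k-l$. This gives $\|L^{-1/2}(\tilde n\tilde u)\|_*\le C_*E^{1/2}Y$, and likewise $\|\tilde u^2\|_*\le C_*E^{1/2}Y$.

We also use a Neumann series for $A-\mu\partial_x^2$, the equation $(A-\mu\partial_x^2)\psi_{0t}=\tilde n_t-A_t\psi_0$, and the bound $|k|\lesssim\varepsilon^{-1/2}(c^{-2}+\mu k^2)$. Together these give

$$(6.6)\qquad\begin{aligned}&\|L^{-1/2}P_1\|_*+\|P_2\|_*\lesssim Y_1,\qquad \|\psi_0\|_*\lesssim Y,\qquad \|\psi_0-L^{-1}\tilde n\|_*\lesssim\varepsilon Y,\\&\|\psi_{0x}\|+\|\psi_{0t}\|\lesssim\varepsilon^{-5/4}Y_1,\qquad \|\psi_0\|\lesssim\eta\varepsilon^{3/2},\qquad \|\psi_x\|\lesssim\eta\varepsilon,\\&\|r\|\lesssim\varepsilon^{-1/4}\mathcal D^{1/2},\qquad \|r_v\|+\|L^{1/2}\psi_{1x}\|\lesssim\varepsilon^{-3/4}\mathcal D^{1/2}.\end{aligned}$$

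The last bound uses the first equation in (6.3). We abbreviate

$$\mathcal R=(\lambda_0+\varepsilon^{1/4}+C_*\eta)\mathcal D+Y_1\mathcal D^{1/2}+Y_1^2 .$$

**Lemma 2.** *Let $\chi$ satisfy*

$$(6.7)\qquad \varepsilon^{1/4}\|\chi\|_0+\varepsilon^{3/4}\|\chi_v\|_0+\varepsilon^{1/4}\|\Lambda^{1/2}B(e\chi)\|_{L^2}\lesssim\mathcal D^{1/2}.$$

*Then $|(WF,\chi)_0|\lesssim\mathcal R$.*

*Proof.* The critical term is the one containing $\psi_{0x}h$. We have

$$e\Big(\partial_v-\frac v\theta\Big)h=\varepsilon^{-1/2}B(1-\varepsilon\partial_v^2)(eh)-\frac{v}{2\theta}eh .$$

Move $B$ and half an $x$-derivative onto $e\chi$. By (5.3), this term contributes at most a constant times

$$\varepsilon^{5/4}\|\psi_0\|_*\|\Lambda^{1/2}B(e\chi)\|_{L^2}+\varepsilon^{7/4}\|\psi_{0x}\|\|\chi\|_0\lesssim Y_1\mathcal D^{1/2}.$$

The adjoint of $\partial_v-v/\theta$ in $L^2(Mdv)$ is $-\partial_v$. The terms containing $\psi_{1x}h$ and $\psi_xr$ therefore contribute at most

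$$\big(C\varepsilon^{7/4}\|\psi_{1x}\|+C_*\|\psi_x\|\|r\|\big)\|\chi_v\|_0\lesssim(\varepsilon^{1/4}+C_*\eta)\mathcal D .$$

The rest of $F$ is $v\psi_x\psi_0/\theta^2-\delta\omega_tq/\omega-R[h]$. Its norm is at most

$$C_*\eta\varepsilon^{3/2}(\|\psi_{0x}\|+\|\psi_{1x}\|)+C\varepsilon^2(Y+\|r\|)+C\varepsilon^{11/4}.$$

Multiplication by $\|\chi\|_0\lesssim\varepsilon^{-1/4}\mathcal D^{1/2}$ and (6.6) finish the proof. ∎

In the next three estimates a dot denotes the time derivative with $\lambda$ frozen.

**Energy.** From (6.1) and (6.6),

$$(6.8)\qquad \frac\delta2\big(\|L^{-1/2}\tilde n\|^2+\|\tilde u\|^2\big)^{\displaystyle\cdot}\le-\delta(\tilde u,\psi_{1x})+CY_1^2 .$$

Apply $W$ to (6.2) and take the product $(\cdot,\cdot)_0$ with $\chi=\theta\omega Wr$, which satisfies (6.7). The operator $v\partial_x+\phi^a_x\partial_v$ is skew for the weight $\omega M$. The collision term gives at least $a\mathcal D_0$. By (6.4), commuting $W$ with $\phi_x^a$, and with $\omega$ in the field term, costs at most

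$$C\lambda_0\varepsilon\big(\|r_v\|+\|\psi_{1x}\|\big)\|r\|\lesssim\lambda_0\mathcal D .$$

By (6.3), what remains of the field term on the left is

$$-\Big(\psi_{1x},\sum_jp_j\omega_jJ_j\Big)=-\delta(\psi_1,\tilde n_t)-\delta\mu(\psi_{1xx},\psi_{0t})+\delta\mu(\psi_{1x},\psi_{1xt}).$$

The term with $\psi_{0t}$ on the right equals $-\delta\mu(\psi_{0t},\psi_{1xx})$, up to an error $C\varepsilon^2\|\psi_{0t}\|\|r\|\lesssim\mathcal R$. The two mixed terms cancel.

Next, $\delta(\psi_1,\tilde n_t)=\delta(\psi_{1x},\tilde u)+\delta(\psi_{1x},P_1)$. The first part cancels against (6.8). The second is at most $\delta\|L^{1/2}\psi_{1x}\|\|L^{-1/2}P_1\|\lesssim\mathcal R$. Differentiating the weight $\omega$ in $E$ costs $C\varepsilon^2\|r\|^2$. With Lemma 2 we obtain

$$(6.9)\qquad \delta\dot E+a\mathcal D_0\le C\mathcal R .$$

**Densities.** We use a moment functional of the kind employed in hypocoercivity [16]. With $\Pi=\overline{(v^2-\theta)r}$, the first two moments of (6.2) are

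$$\delta\bar r_t+J_x+\phi^a_xJ/\theta=-\delta\psi_{0t}/\theta+\bar F,$$

$$\delta J_t+\theta\bar r_x+\Pi_x+\phi_x^a\Pi/\theta-\psi_{1x}=-(\gamma\varepsilon^{1/2}+\kappa\varepsilon^{3/2}/\theta)J+\overline{vF}.$$

Let $I=-(J,\partial_x^{-1}\bar r)$, where $\partial_x^{-1}$ discards the mean. The principal part of $\delta\dot I$ is

$$-\big(\theta\bar r+\Pi-\psi_1,\ \bar r-\langle\bar r\rangle\big)+\|J-\langle J\rangle\|^2 .$$

Here $\|J\|+\|\Pi\|\lesssim\|r-\bar r\|$. By (6.3), $(\psi_1,\bar r)$ equals $-\mu\|\psi_{1x}\|^2$ up to $C\varepsilon\|\psi_{1x}\|\|r\|$. Conservation of mass gives $\langle\omega_j\bar q_j\rangle=0$ and $\langle A\psi_0\rangle=0$, so $|\langle\bar r_j\rangle|\lesssim\varepsilon(Y+\|r\|)$.

After multiplication by $\varepsilon^{1/2}$, the terms with $\phi_x^a$, with the collision rates and with $\psi_{0t}$ are at most $C\varepsilon\|r\|^2+C\varepsilon^{3/2}\|\psi_{0t}\|\|r\|\lesssim\mathcal R$. The terms with $F$ are covered by Lemma 2, with $\chi=\varepsilon^{1/2}W\partial_x^{-1}(J+v\bar r)$. Hence

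$$(6.10)\qquad \delta\varepsilon^{1/2}\dot I+a\mathcal D_1\le C\mathcal D_0+C\mathcal R .$$

**Velocity averages.** The term $\mathcal D_2$ is obtained by the multiplier method of [17, 18], applied at the scale of the layer. Let

$$m(\zeta)=\int_0^\zeta\frac{s^2\,ds}{(1+s^2)^2},\qquad \mathcal M=\operatorname{sgn}(k)\,m(\varepsilon^{1/2}\zeta),\qquad H=(\mathcal Mz,z)_{L^2},$$

where $\zeta$ is now dual to $v$. The multiplier $\mathcal M$ is real, self-adjoint and bounded. Test (6.2), after applying $W$, with $\chi=e^{-1}\mathcal Mz$. This function satisfies (6.7), because $er_v=(\partial_v+v/2\theta)(er)$ and $[v,\mathcal M]$ has norm at most $C\varepsilon^{1/2}$.

The operator $v\partial_x$ becomes $-k\partial_\zeta$, and $m'(\varepsilon^{1/2}\zeta)$ is the squared modulus of the symbol of $B$. The transport term therefore contributes $-\varepsilon^{1/2}\||\partial_x|^{1/2}Bz\|^2_{L^2}$ to $\delta\dot H$.

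The terms $\phi^a_xr_v$ and $Qr$ contribute at most $C(\mathcal D_0+\mathcal D_1)$, which also bounds $\varepsilon^{1/2}\|Bz\|_{L^2}^2$. Since $|m(\zeta)|\le|\zeta|^3/3$, the operator $m(\varepsilon^{1/2}\zeta)$ maps $e$ and $ve$ to functions of norm at most $C\varepsilon^{3/2}$. The terms with $\psi_{1x}$ and $\psi_{0t}$ thus contribute at most $C\varepsilon^{3/2}(\|\psi_{1x}\|+\delta\|\psi_{0t}\|)\|r\|\lesssim\mathcal R$. With Lemma 2,

$$(6.11)\qquad \delta\dot H+a\mathcal D_2\le C(\mathcal D_0+\mathcal D_1)+C\mathcal R .$$

**Completion of the proof.** Let $\mathcal E=E+a_1\varepsilon^{1/2}I+a_2H$, with $a_1$ small and $a_2$ much smaller. Then $E/2\le\mathcal E\le2E$.

The decrease of $\lambda$ adds to $d\mathcal E/dt$ the quantity $-2K\varepsilon$ times the same quadratic form, with $\Lambda$ applied to one argument. The dust part of that form is $Y^2$. Its ion part is nonnegative, since $\omega=1+O(\varepsilon)$ and $a_1,a_2$ are small. Thus (6.9)–(6.11) give

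$$\delta\frac{d\mathcal E}{dt}+a\mathcal D+2K\alpha\varepsilon^2Y^2\le C\mathcal R .$$

Choose $\lambda_0$, then $\eta$, then $\varepsilon$ so small that $C\mathcal R\le\frac a2\mathcal D+C'\varepsilon^2Y^2+C'\varepsilon^5$. Take $K=C'/\alpha$. Integration gives, for $t\le T/\varepsilon$,

$$(6.12)\qquad E(t)+\varepsilon^{-2}\int_0^{\varepsilon t}\mathcal D\,d\tau\le CT\varepsilon^3+o(\varepsilon^3).$$

Fix $T\le\min(T_0,\lambda_0/2K)$ with $CT\le\eta^2/4$. Then (6.12) improves (6.5), which therefore persists up to $t=T/\varepsilon$.

To construct the solution, fix $\varepsilon$ and project $P_1,P_2$ in (6.1) onto $|k|\le N$. No estimate above changes. The dust equations become ordinary differential equations in the norm $\|L^{-1/2}\tilde n\|+\|\tilde u\|$. The ion equations for $g_j$ are semilinear. Their linear part commutes with $W$ and controls one $v$-derivative in $L^2_t$, while their nonlinearity is the $v$-divergence of a product bounded in $\|\cdot\|$.

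The contraction principle therefore gives a solution as long as $E$ is bounded. The same argument with additional powers of $\Lambda$ propagates $x$-regularity, which justifies the computations. The bound (6.12) is uniform in $N$. As $N\to\infty$, a subsequence of $(\tilde n,\tilde u,\psi_x)$ converges strongly by the Arzelà–Ascoli theorem, and $g_j$ converges weakly. The limit solves (3.1), (3.2) and obeys (6.12). Uniqueness follows, at fixed $\varepsilon$, from the $L^2$ energy estimate for the differences of $\partial_x^{-1}n$, $u$ and $g_j$.

With $\rho'=\lambda_0/2$, the bound on $E$ gives (3.9). The bound on $\mathcal D$ shows that $\|r\|$ and $\|\psi_{1x}\|$ have norms in $L^2(d\tau)$ at most $C\varepsilon^{9/4}$ and $C\varepsilon^{7/4}$. Since $g-\bar g=\omega(h-\bar h+r-\bar r)$ and $\bar h=O(\varepsilon^2)$, (3.10) follows. Theorem 1 is proved. ∎

## 7. Range of validity of the linear damping term.

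By (4.6), solutions of (3.7) satisfy

$$(7.1)\qquad \frac{d}{d\tau}\langle\Phi^2\rangle=-2\alpha\sum_jb_j\Gamma_j[\Phi],\qquad \Gamma[\Phi]=\langle\Phi_\xi\mathcal L[\Phi]\rangle=\|G\|_{\mathcal C}^2 .$$

Thus every nonconstant wave is damped. For (2.2) the right side would be $-2\pi\alpha b\langle\Phi|\partial_\xi|\Phi\rangle$. To compare the two, let

$$\Gamma^*[\Phi]=\min\big\{\|\tilde G\|_{\mathcal C}^2:\ \tilde G\in\mathcal H,\ \mathcal A\tilde G=\Phi_\xi\big\}.$$

The constraint says that $w-\tilde G$ is constant along collisionless ion orbits.

**Theorem 2.** *Let $\Phi$ be analytic with $\ell=\max\Phi-\min\Phi>0$. With an absolute constant $C_0$,*

$$(7.2)\qquad \Gamma[\Phi]\le\Gamma^*[\Phi]\le C_0\big(\gamma\ell^{3/2}+\kappa\ell^{1/2}\big).$$

*If $(\gamma,\kappa)$ is replaced by $(s\gamma,s\kappa)$, then $\Gamma/s\to\Gamma^*$ as $s\downarrow0$.*

*Proof.* Let $\Theta$ be smooth, with $\Theta(y)=0$ for $y\le1$ and $\Theta(y)=y^{1/2}$ for $y\ge2$. Put

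$$(7.3)\qquad \mathcal K=\operatorname{sgn}(w)\,\ell^{1/2}\,\Theta\Big(\frac{w^2-2(\Phi-\min\Phi)}{\ell}\Big).$$

This function is smooth and odd in $w$, and $\mathcal A\mathcal K=0$. As a function of $w/\ell^{1/2}$, the quotient $(w-\mathcal K)/\ell^{1/2}$ is bounded in $H^1(\mathbb R)$ by an absolute constant. Hence $w-\mathcal K$ is admissible and gives the second inequality. The admissible set is closed and affine, so the minimum exists.

For any admissible $\tilde G$ we have $\mathcal A(G-\tilde G)=-\mathcal CG$. By (4.1), $G$ is orthogonal to $G-\tilde G$ in $\mathcal H$, so $\|G\|_{\mathcal C}\le\|\tilde G\|_{\mathcal C}$. This is the first inequality.

The solutions $G_s$ of $\mathcal AG_s+s\mathcal CG_s=\Phi_\xi$ likewise satisfy $\Gamma/s=\|G_s\|_{\mathcal C}^2\le\Gamma^*$. Every weak limit as $s\downarrow0$ is admissible, so $\liminf\Gamma/s\ge\Gamma^*$. ∎

For a fixed shape, the damping rate is thus at most of order $\gamma\ell^{-1/2}+\kappa\ell^{-3/2}$. The second term has the amplitude dependence found in [7] for a sinusoidal wave. At small amplitude, on the other hand, (4.9) returns the rate of (2.2).

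**Corollary.** *Fix the parameters in (3.3), a nonzero analytic profile $\Psi$ with zero mean, and any $b\ge0$. Take $\Phi^0=a\Psi$ in Theorem 1. For all but finitely many $a>0$, the dust density predicted by (2.2) has an error on $[0,T/\varepsilon]$ of exact order $\varepsilon$, the order of the wave itself.*

*Proof.* By Lemma 1, the function $a^{-2}\sum_jb_j\Gamma_j[a\Psi]$ is real analytic on $\mathbb R$. It is positive, and by (7.2) it tends to zero as $a\to\infty$. Hence it equals $\pi b\langle\Psi|\partial_\xi|\Psi\rangle$ at only finitely many $a>0$. For every other $a$, the solutions of (2.2) and (3.7) have different values of $d\langle\Phi^2\rangle/d\tau$ at $\tau=0$. The claim follows from (3.9). ∎

Theorem 2 shows that the damping disappears as $\gamma,\kappa\to0$. For the collisionless system of [1] itself, a construction of Bernstein–Greene–Kruskal type [19] shows that (2.2) does not follow from the first-order relations.

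**Proposition.** *Let $\nu_j=\nu_j'=0$. For each small $a>0$ and all small $\varepsilon$, there is a smooth travelling wave of (3.1), (3.2) with $f_j>0$ and $\phi=\varepsilon\Phi$, where $\Phi=a\cos y+O(a^2)$. It satisfies*

$$n=1+\frac{\phi}{c^2}+O(\varepsilon^2),\qquad u=\frac\phi c+O(\varepsilon^2),\qquad g_j=1+\frac{\phi}{\theta_j}+O(\varepsilon^{7/4}),$$

*with remainders measured in $L^\infty_xL^2(M_jdv)$.*

*Proof.* Let $c_\varepsilon^{-2}=c^{-2}+\varepsilon s$, $y=x-c_\varepsilon t$ and $\tilde v=v-\delta c_\varepsilon$. The dust equations hold if $u=c_\varepsilon-(c_\varepsilon^2-2\phi)^{1/2}$ and $n$ is the multiple of $(c_\varepsilon-u)^{-1}$ with mean 1. The Vlasov equations hold for

$$f_j=p_jM_j(\tilde v)\frac{e^{\phi/\theta_j}}{\langle e^{\phi/\theta_j}\rangle}\Big[1-\tanh\Big(\frac{\delta c_\varepsilon}{\theta_j}\varepsilon^{1/2}\mathcal K(y,\varepsilon^{-1/2}\tilde v)\Big)\Big].$$

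The hyperbolic tangent is odd in $\tilde v$ and carries no density. The Poisson equation therefore becomes $\beta\Phi''+s\Phi=\mathcal Q(\varepsilon,s,\Phi)$, where $\mathcal Q$ has zero mean, is smooth up to $\varepsilon=0$ and vanishes to second order at $\Phi=0$.

Put $\Phi=a(\cos y+\varphi)$, with $\varphi$ even and orthogonal to $1$ and $\cos y$, and divide by $a$. The implicit function theorem gives $(s,\varphi)$ near $(\beta,0)$ as a smooth function of $(a,\varepsilon)$. Finally,

$$g_j=1+\frac{\phi}{\theta_j}+\frac{\delta c_\varepsilon}{\theta_j}\big(\tilde v-\varepsilon^{1/2}\mathcal K\big)+O(\varepsilon^2),$$

and $\tilde v-\varepsilon^{1/2}\mathcal K$ has norm $O(\varepsilon^{3/4})$ in $L^2(dv)$. ∎

These waves never decay, whereas (2.2) makes $\langle\Phi^2\rangle$ decay at least as fast as $e^{-2\pi\alpha b\tau}$.

Theorem 1 holds for every value of $D$. On the curve $D=0$ the quadratic term vanishes and (2.2) becomes linear, but (3.7) remains nonlinear through its damping term. The theorem does not cover the modified KdV scaling near that curve, solitary waves on the whole line, vanishing $\gamma_j$ or $\kappa_j$, or slow times beyond $T$.
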